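\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\conv}{conv}

\title{A Constant-Factor Approximation for Planar Bottleneck Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a set $P$ of $n$ points in general position in the plane, a \emph{planar tour} of $P$ is a simple polygon with vertex set $P$. The planar bottleneck tour problem, or non-crossing bottleneck traveling salesman problem, asks for a planar tour whose longest edge is as short as possible. We give a polynomial-time constant-factor approximation algorithm for this problem, and for its analogue for spanning paths. This is possible even though forbidding crossings can increase the optimum by a factor of $\Omega(n)$. We also prove that approximating the tour problem within any fixed factor below $3$ is NP-hard, whereas factor $2$ is achievable when crossings are allowed.
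\end{abstract}

\section{Introduction}

Let $P$ be a set of $n\ge 3$ points in the plane, no three of them collinear. A \emph{tour} of $P$ is a Hamiltonian cycle on $P$ drawn with straight edges. It is \emph{planar} if no two of its edges cross, and its \emph{bottleneck} is the length of its longest edge. A tour of minimum total length is always planar, and it can be approximated arbitrarily well~\cite{Arora98,Mitchell99}. A tour of minimum bottleneck, however, may have to cross itself.

When crossings are allowed, the minimum bottleneck can be approximated within a factor of $2$, as shown by Parker and Rardin~\cite{Parker84}. The hardness of approximating it in the plane was studied by Sarvanov~\cite{Sarvanov95}. The NP-completeness of Hamiltonicity in hexagonal grid graphs~\cite{Arkin09} excludes every factor below $\sqrt3$ (see also~\cite{Biniaz20}), and this argument applies to planar tours as well.

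For several other structures, crossings can be removed while the bottleneck grows by only a constant factor. Abu-Affash, Carmi, Katz and Trabelsi~\cite{AbuAffash14} proved this for perfect matchings, with factor $2\sqrt{10}$. Abu-Affash, Bhore, Carmi and Mitchell~\cite{AbuAffash20} proved it for bichromatic spanning trees, with factor $8\sqrt2$. Their algorithm reshapes a grid at the scale of the bottleneck into convex cells, solves each cell separately, and joins the solutions. Planarity has also been imposed on bichromatic trees of minimum weight~\cite{Akitaya24,Borgelt09} and on tours and paths of maximum length~\cite{Alon95,Dumitrescu10}.

No such uncrossing theorem holds for tours. Place $n$ points at unit spacing on an almost straight convex arc. Going out through the odd points and back through the even ones gives a tour of bottleneck at most $2$. The only planar tour is the convex hull, and it has an edge of length close to $n-1$. An approximation algorithm therefore needs a lower bound that reflects planarity. Every planar tour is an $(n/2)$-approximation, since the diameter of $P$ is at most $n/2$ times the optimum. We are not aware of an earlier sublinear guarantee.

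\vspace{0.2cm}
\noindent
\textbf{Our results.}
Section~\ref{sec:hardness} shows that the planar bottleneck tour problem is NP-hard to approximate within any fixed factor below $3$. The reduction borrows the chains of two-point sites of~\cite{AbuAffash20,Borgelt09}. Section~\ref{sec:approx} contains our main result, a deterministic polynomial-time $O(1)$-approximation for planar bottleneck tours and paths. The constant is very large, and we do not optimize it.

The algorithm follows the convex-cell strategy of~\cite{AbuAffash20}. We shape the cells so that the only obstacle to passing twice between neighboring cells is a convex chain, as in the example above. Every planar tour with short edges crosses such a chain an odd number of times. These parity constraints provide the missing lower bound. Whenever they are consistent and the cells are connected, we can construct a planar tour.

\section{Hardness Proof}\label{sec:hardness}

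\begin{theorem}\label{thm:hardness}
For every fixed $\varepsilon>0$, it is NP-hard to approximate the planar bottleneck tour problem within a factor of $3-\varepsilon$.
\end{theorem}

\begin{proof}
A \emph{grid graph} has a finite subset of $\mathbb Z^2$ as its vertex set and all pairs at distance $1$ as its edges. Hamiltonicity is NP-complete for grid graphs of maximum degree $3$~\cite{Papadimitriou84}. Let $G$ be such a graph. We may assume that all its degrees are $2$ or $3$. Fix a small rational $\delta>0$ and put $d=(\delta,\delta)$. The \emph{site} at a point $y$ is the pair $\{y+d,\,y+2d\}$.

\textbf{Vertices.} A vertex $u$ is represented by a set $R_u$ consisting of a center and arms. The \emph{center} is the site at $5u$ if $u$ has degree $3$, and the single point $5u+d$ otherwise. For each neighbor $v=u+e$, the \emph{arm} towards $v$ consists of the site at $5u+e$ and the point $t_{uv}=5u+2e$. Let $P=\bigcup_u R_u$.

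\textbf{Edges.} Call a segment \emph{short} if its length is less than $3-6\delta$. A short segment can join two different sets $R_u$ and $R_v$ only if $uv$ is an edge of $G$. It then joins
\begin{itemize}
\item[(i)] $t_{uv}$ to $t_{vu}$, or
\item[(ii)] $t_{vu}$ to the site in the arm of $u$ towards $v$, or
\item[(iii)] $t_{uv}$ to the site in the arm of $v$ towards $u$.
\end{itemize}
Both sites lie strictly on the same side of the line through $t_{uv}$ and $t_{vu}$. Hence every segment of type (ii) crosses every segment of type (iii).

\textbf{From a tour to a cycle.} Suppose that $P$ has a planar tour whose edges are all short. Its edges between $R_u$ and $R_v$ all contain $t_{uv}$, or they all contain $t_{vu}$. If there are two such edges, we transfer their common endpoint to the other set. Afterwards, any two sets are joined by at most one tour edge, and only if they are adjacent in $G$. The number of tour edges leaving a set is positive, even, and at most $3$, so it is $2$. Thus the tour visits the sets in the order of a Hamiltonian cycle of $G$.

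\textbf{From a cycle to a tour.} Suppose that $G$ has a Hamiltonian cycle. For each of its edges $uv$ we take the segment $t_{uv}t_{vu}$. Along each of the two arms involved, we take a path from a center point through the three points of the arm, monotone in the direction of the arm.

A vertex $u$ of degree $3$ has one more arm, towards some $v=u+e$. By symmetry, assume that $e$ is horizontal. Let $c_1$ and $c_2$ be the lower and upper center points. We add the simple path
\[
c_1,\quad c_1+e,\quad t_{uv},\quad c_2+e,\quad c_2 .
\]
The path of an upward arm starts at $c_2$, that of a downward arm starts at $c_1$, and that of the opposite horizontal arm starts at the remaining center point. Near the center, the edges of the horizontal arms stay in the horizontal strip between $c_1$ and $c_2$ and do not cross, and the edges of the vertical arms stay outside this strip. We obtain a simple polygon of bottleneck $1+O(\delta)$.

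\textbf{General position.} The disjointness and crossing relations used above survive every perturbation smaller than a constant depending on $\delta$. We perturb the points one at a time within a grid of polynomial resolution, avoiding all lines through two earlier points. The optimum is then at most $1+O(\delta)$ if $G$ is Hamiltonian, and at least $3-O(\delta)$ otherwise.
\end{proof}

\section{Approximation Algorithm}\label{sec:approx}

Let $\lambda^*$ be the smallest bottleneck of a planar tour of $P$. Fix a sufficiently large absolute constant $K$ and put $L=K^4$. In the geometric estimates below, the constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $K$.

We describe a procedure that receives a value $\lambda$, and either rejects it or returns a planar tour of bottleneck at most $3L\lambda$. It never rejects a value $\lambda\ge\lambda^*$. The algorithm runs this procedure for all $\binom n2$ distances in $P$ and keeps the best tour.

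Scale the plane so that $\lambda=1$. Let $X$ be the union of the edges of a Euclidean minimum spanning tree of $P$. If one of these edges is longer than $1$, then $\lambda^*>1$ and we reject. If the diameter of $P$ is at most $3L$, we return any planar tour. From now on, the diameter exceeds $3L$.

Stage~1 subdivides the plane into cells with the following properties. We call the edges of the subdivision \emph{walls} and its vertices \emph{corners}.
\begin{enumerate}
\item Every cell is a convex hexagon, close to a regular hexagon of side $L$.
\item For every wall, either both of its ends are far from $P$, or its two cells are linked by a sequence of walls each of which contains two points of $P$.
\end{enumerate}
Stage~2 decides how often the tour passes through each wall, and then builds the tour.

\subsection*{Stage~1}

\paragraph*{Stage~1.1}
We start from a tiling by regular hexagons of side $L$ and move its corners. The \emph{candidates} for a corner are the integer points within distance $L/100$ of it.

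A \emph{gate} of a segment $pq$ is a pair $g,g'\in P$, both within distance $2$ of $pq$, such that $p,q,g,g'$ have pairwise distances at least $K^3/2$. A choice of candidates $p,q$ for the ends of a wall is \emph{bad} if $p$ or $q$ is within distance $K^2$ of $P$, but $pq$ has no gate. By Claim~\ref{claim:bad}, the fraction of bad choices for each wall is at most $\eta=O(1/K)$.

The corners and walls form a $3$-regular bipartite graph. For each corner in the first class, we select a candidate such that, along each of its three walls, at most a quarter of the candidates for the other end give a bad choice. By Markov's inequality, this excludes a fraction of at most $12\eta<1$ of its candidates. Each corner in the second class then has a candidate that is bad for none of its three walls, and we select it. Only the $O(n)$ corners within distance $5L$ of $P$ need to be moved. After this step no wall is bad.

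\paragraph*{Stage~1.2}
A wall is \emph{crowded} if one of its ends is now within distance $K^2$ of $P$, and \emph{clear} otherwise. Every crowded wall has a gate. Regard the crowded walls as edges between their two cells, and let $F$ be a spanning forest of this graph. The three walls at a corner form a cycle, so at most two of them belong to $F$.

For each wall in $F$, take the line through one of its gates. Its direction differs from that of the wall by $O(K^{-3})$, so it passes within distance $O(K)$ of both ends. A corner with two walls in $F$ is moved to the intersection of their lines. A corner with one such wall is projected onto its line. Each corner moves by $O(K)$, and every wall of $F$ now contains its two gate points in its relative interior.

In total, no corner has moved by more than $L/50$. The cells therefore still tile the plane, their angles lie between $110^\circ$ and $130^\circ$, and two cells without a common wall are at distance $\Omega(L)$. Both ends of every clear wall are at distance at least $K^2/2$ from $P$.

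\paragraph*{Stage~1.3}
Let $w$ be a clear wall between cells $C$ and $C'$. Its \emph{band} $B_w$ is the set of points of $P$ within distance $K$ of $w$. For a wall of a cell, the \emph{inner side} of its line is the side containing that cell.

\begin{lemma}\label{lemma:band}
\begin{itemize}
\item[(a)] For each of the other ten walls of $C$ and $C'$, the set $\conv(B_w)$ lies on the inner side of its line, at distance more than $10K$. In particular, $\conv(B_w)$ is at distance more than $10K$ from all other walls and cells.
\item[(b)] Every point of $P\cap(C\cup C')$ within distance $K$ of the line of $w$ belongs to $B_w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w^\circ$ be $w$ shortened by $K^2/4$ at both ends. The band, and hence its convex hull, lies within distance $K$ of $w^\circ$. By the bounds on the angles, $w^\circ$ is on the inner side of the ten lines at distance $\Omega(K^2)$. This proves (a). If a point as in (b) did not project into $w$, it would be within distance $K/\sin 50^\circ$ of an end of $w$, which is impossible.
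\end{proof}

Let $N_C$ consist of the points of $P$ that lie in $C$ or in the band of a clear wall of $C$. This set is within distance $K$ of $C$, so its diameter is less than $3L$. By Lemma~\ref{lemma:band}, it lies on the closed inner side of every crowded wall of $C$.

For the clear wall $w$, let $x_w$ be the signed distance from its line, negative on the side of $C$. In this definition we turn the line about the midpoint of $w$ by an angle below $L^{-2}$, so that $x_w$ takes distinct values on $P$. We view $x_w$ as the horizontal coordinate near $w$. Lemma~\ref{lemma:band} gives
\begin{equation}\label{eq:sep}
x_w<-K/2 \ \text{ on } N_C\setminus B_w,
\qquad
x_w>K/2 \ \text{ on } N_{C'}\setminus B_w .
\end{equation}

We call $w$ \emph{closed} if some interval $[\xi,\xi+1]\subseteq[-2,11]$ contains the $x_w$-value of no point of $B_w$. In that case we put $\xi_w=\xi$. Otherwise, let
\[
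S_w=\{z\in B_w : 0\le x_w(z)\le 9\},
\]
let $v_w$ and $v'_w$ be its leftmost and rightmost points, and put $\xi_w=x_w(v_w)$. We call $w$ \emph{thin} if the polyline through $S_w$ from left to right is convex or concave, and \emph{thick} if it is neither.

\begin{lemma}\label{lemma:thick}
If $w$ is thick, then $S_w$ is the vertex set of a simple polygon $M_w$ formed by an upper and a lower $x_w$-monotone chain from $v_w$ to $v'_w$, each with at least one interior vertex.
\end{lemma}

\begin{proof}
If there are points on both sides of the line $v_wv'_w$, we split them by this line. Otherwise, say that they are all below it. We take the lower hull of $S_w$ as the lower chain. Since $w$ is not thin, some points remain. They are interior to $\conv(S_w)$, so the monotone chain through them runs strictly above the lower hull.
\end{proof}

Finally, we partition $P$ into sets $P_C\subseteq N_C$. A point of a band $B_w$ goes to $C$ if its $x_w$-value is at most $\xi_w$, and to $C'$ otherwise. This is well defined, because the bands are disjoint. Every other point goes to one cell that contains it.

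\subsection*{Stage~2}

\paragraph*{Stage~2.1}
Call a wall \emph{flexible} if it is thick or belongs to $F$. Let $H$ be the graph whose nodes are the cells $C$ that have $P_C\neq\emptyset$ or a wall in $F$, and whose edges are the thin and the flexible walls. Since the diameter of $P$ exceeds $3L$, it has at least two nodes. We reject $\lambda$ unless both of the following hold.
\begin{itemize}
\item[(H1)] $H$ is connected.
\item[(H2)] In each component of the spanning subgraph of flexible walls, an even number of nodes have an odd number of thin walls.
\end{itemize}

We correct the parities in the standard way~\cite{Edmonds73}. In each component we pair the nodes counted in (H2), join each pair by a path of flexible walls, and take the symmetric difference of these paths. Together with all thin walls, this gives a spanning subgraph $J$ of $H$ with even degrees.

By (H1), some set of flexible walls forms a spanning tree on the components of $J$. We add two copies of each of these walls to $J$. The resulting multigraph $\Gamma$ is connected and has even degrees. The two copies of a doubled wall form an edge cut of $\Gamma$.

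\paragraph*{Stage~2.2}
We represent the nodes of $\Gamma$ by point sets, called \emph{pieces}, and its edges by paths on $P$, called \emph{connectors}. A connector may be a single point, which then belongs to two pieces. The piece of a cell $C$ starts as $P_C$ and is modified as follows.
\begin{itemize}
\item For a wall of $F$ with multiplicity $\mu\in\{1,2\}$, we put $\mu$ of its gate points into both pieces. Each of them is a connector.
\item For a thin or thick wall $w$ with multiplicity $1$, we put $v_w$ into both pieces. It is a connector.
\item For a thick wall $w$ with multiplicity $2$, the connectors are the two chains of $M_w$. We remove $S_w$ from both pieces. We then add to the left piece the triple formed by $v_w$ and its two neighbors on $M_w$. This triple is a \emph{port} with \emph{tip} $v_w$. The right piece receives the analogous port with tip $v'_w$.
\end{itemize}

An end of a connector that does not belong to a port of its piece is a \emph{terminal} of that piece. The following invariants hold.
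\begin{itemize}
\item[(I1)] The terminals of a piece are distinct vertices of its convex hull, and their number is even.
\item[(I2)] If a piece contains the port with tip $v_w$, all its points outside this port have $x_w<x_w(v_w)$. The symmetric statement holds for $v'_w$.
\item[(I3)] The multigraph of pieces and connectors is connected, and the two connectors of each doubled thick wall form an edge cut.
\end{itemize}
Indeed, each terminal lies on a line that supports its piece and contains at most two points of $P$. Terminals of different walls are distinct by Lemma~\ref{lemma:band}(a) and because gate points are interior to their walls. Each port contributes $2$ to an even degree, so (I1) follows. Invariant (I2) follows from~\eqref{eq:sep}, and (I3) from Stage~2.1.

\paragraph*{Stage~2.3}
At a port, two connectors end in the same point. We separate them by cutting the piece with a line through the tip.

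Let $Q$ be a piece with a port $T=\{v,b^+,b^-\}$, where $v$ is the tip and $b^+,b^-$ lie on the upper and lower chain, respectively. By symmetry, assume that $Q\setminus T$ lies to the left of $v$. We choose a point $z$ by the first case that applies.

\smallskip
\noindent\textbf{Case 1:} $Q$ has a terminal. Let $z$ be any terminal.\\
\textbf{Case 2:} $Q$ has another port. Let $z$ be its tip.\\
\textbf{Case 3:} Otherwise, let $z$ be any point of $Q\setminus T$.
\smallskip

Let $\ell$ be the line through $v$ and $z$. We replace $Q$ by two pieces, $Q^+$ above $\ell$ and $Q^-$ below it. The points other than $z$, those of $T$, and in Case~2 those of the port of $z$, are distributed according to their side of $\ell$.

Next we \emph{open} the port $T$. The slope of $vb^+$ exceeds that of $vb^-$, so $b^+$ is above $\ell$ or $b^-$ is below $\ell$. In the first situation we put $b^+$ into $Q^+$, put $v$ into $Q^-$, and shorten the upper connector so that it ends at $b^+$. The point $b^-$ goes into neither of the two pieces. Otherwise we use the mirror image of this rule. The point $b^+$ or $b^-$ that replaces $v$ as an end is the \emph{anchor} of the port. The triple $T$ ceases to be a port, and each of $Q^+,Q^-$ gains one terminal.

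It remains to place $z$. In Case~1, $Q$ has an odd number of terminals besides $z$, and we put $z$ on the side that received an even number of them. In Case~2, we open the port of $z$ by the same rule, using the same line $\ell$ and the coordinates of its own wall. In Case~3, we put $z$ into both pieces as a new one-point connector.

By Lemma~\ref{lemma:split}, this step is well defined and preserves the invariants. We repeat it until no port is left.

\paragraph*{Stage~2.4}
Every point of $P$ now lies on exactly one connector, or is a non-terminal point of exactly one piece. An Euler tour of the multigraph of pieces and connectors pairs up the terminals within each piece. We join each pair by a segment, except that one pair in each piece is joined by a path through all non-terminal points of that piece. Together with the connectors, this is a tour of $P$.

As long as two edges cross, say $ac$ and $bd$ traversed in these directions, we \emph{flip} them, that is, we replace them by $ab$ and $cd$. The result is again a tour. We return the tour when no crossing remains.

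\subsubsection*{Correctness Proof}

We begin with the estimate used in Stage~1.1. As in Arora's scheme~\cite{Arora98}, we average over the position of a boundary. Here the argument relies on the connectedness of $X$.

\begin{claim}\label{claim:bad}
For each wall, the fraction of bad choices is $O(1/K)$.
\end{claim}

\begin{proof}
Use coordinates in which the original ends of the wall are $(0,0)$ and $(L,0)$. Choose candidates $\hat p,\hat q$ independently and uniformly. Then choose $p=(x_p,y_p)$ and $q=(x_q,y_q)$ uniformly from the unit lattice squares centered at them. The pair $(p,q)$ has density $O(L^{-4})$. Both points are within $L/50$ of the original ends, and the line $\ell$ through them has slope at most $1/24$ in absolute value. By symmetry, it suffices to bound the probability that $\hat p$ is within $K^2$ of $P$ and $\hat p\hat q$ has no gate.

Put $a=K^3$, $r=K^2+1$ and $I=[x_p-a,x_p+a]$. Let $Y$ be the set of abscissas at most $L/2$ of points of $\ell\cap X$. Consider two events.
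\begin{itemize}
\item[$E_1$:] $Y$ meets $I$, but there are no $s_1,s_2\in Y$ with $x_p+a\le s_1\le s_2-a$.
\item[$E_2$:] $Y$ does not meet $I$, but $p$ is within distance $r$ of $P$.
\end{itemize}
If $\hat p$ is within $K^2$ of $P$ and neither event occurs, then such $s_1,s_2$ exist. Every point of $X$ is within $1/2$ of $P$, so these two intersections yield a gate of $\hat p\hat q$. It remains to bound the probabilities of $E_1$ and $E_2$.

For $E_1$, fix $\ell$ and $x_q$, and slide $p$ along $\ell$. The event cannot occur for three values $t_1<t_2<t_3$ of $x_p$ with consecutive gaps at least $3a$. Indeed, elements of $Y$ within $a$ of $t_2$ and $t_3$ would serve as $s_1,s_2$ for $t_1$. Hence the values of $x_p$ for which it occurs have measure at most $6a$.

Passing from $(y_p,y_q)$ to the intercept and slope of $\ell$ has Jacobian $x_q-x_p=O(L)$. The intercept and $x_q$ range over intervals of length $O(L)$, and the slope over one of length $O(1)$. Thus
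\[
\Pr[E_1]=O(L^{-4}\cdot L\cdot L^2\cdot a)=O(1/K).
\]

For $E_2$, fix $x_p$ and $x_q$, and let $W=I\times[-L,L]$. Suppose that $E_2$ occurs, and let $z\in P$ be within distance $r$ of $p$. The set $X$ is connected and its diameter exceeds that of $W$. So $X\cap W$ contains a path $\gamma$ from $z$ to the boundary of $W$, and $\gamma$ misses $\ell$. There are four symmetric possibilities. We treat the one in which $\gamma$ lies above $\ell$ and ends on the top or right side of $W$.

Let $\beta$ be the height of $\ell$ at $x_p+a$. Consider another possible line $\ell'$ with the same $\beta$, whose height at $x_p$ exceeds $y_p+4r$. The point $z$ is at most $2r$ above $\ell$. At the abscissa of $z$, the line $\ell'$ is more than $4r(a-r)/a\ge 2r$ above $\ell$. Thus $z$ is below $\ell'$. The other end of $\gamma$ is above $\ell'$, because the two lines agree on the right side of $W$ and both pass below its top. Therefore $\gamma$ meets $\ell'$, and $E_2$ does not occur for $\ell'$.

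Consequently, for fixed $\beta$, this possibility confines $y_p$ to an interval of length $4r$. Passing from $y_q$ to $\beta$ has Jacobian $O(L/a)$, and each of $x_p,x_q,\beta$ ranges over an interval of length $O(L)$. Thus
\[
\Pr[E_2]=O\bigl(L^{-4}\cdot (L/a)\cdot L^3\cdot r\bigr)=O(1/K).\qedhere
\]
\end{proof}

The next lemma is the only place where we use the planarity of an optimal tour.

\begin{lemma}\label{lemma:thin}
Let $\Pi$ be a planar tour of bottleneck at most $1$, and let $w$ be a clear wall between $C$ and $C'$. The number of edges of $\Pi$ between $P_C$ and $P_{C'}$ is zero if $w$ is closed, and odd if $w$ is thin.
\end{lemma}

\begin{proof}
Write $x=x_w$. By~\eqref{eq:sep}, the edges in question are the edges within $B_w$ that join $\{x\le\xi_w\}$ to $\{x>\xi_w\}$. This settles the closed case.

Let $w$ be thin, and consider only the points of $B_w$ and the edges of $\Pi$ between them. These include both edges at every point of $S_w$. The \emph{range} of an edge is the closed interval between the $x$-values of its ends. The edge \emph{covers} the points whose $x$-values are interior to its range. Two chords of a convex or concave chain cross if their ends interleave. Hence:
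\begin{itemize}
\item[$(*)$] If an edge with range inside $[1,8]$ covers a point, then both neighbors of that point on $\Pi$ have their $x$-values in this range.
\end{itemize}

Choose $z_0\in S_w$ with $x(z_0)\in[4,5]$. If no edge covers it, put $z=z_0$. Otherwise, let $z$ be the left end of an edge with the longest range among those covering $z_0$. By $(*)$, an edge covering $z$ would also cover $z_0$ and have a longer range. In both cases, $x(z)\in[3,5]$ and no edge covers $z$.

Suppose that both neighbors of $z$ are on the same side of it, and let $y$ be the one farther in $x$. By $(*)$, every point in the range of $yz$, except possibly $y$, has both of its neighbors in that range. These points therefore span a cycle of $\Pi$ that misses other points of $S_w$, which is impossible.

So exactly one edge joins $\{x\le x(z)\}$ to $\{x>x(z)\}$. As the threshold moves from $x(z)$ to $\xi_w$, it passes only points of degree $2$, and the parity does not change.
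\end{proof}

\begin{lemma}\label{lemma:accept}
If $\lambda^*\le 1$, then (H1) and (H2) hold.
\end{lemma}

\begin{proof}
Let $\Pi$ be an optimal planar tour. If an edge of $\Pi$ joins $P_C$ to $P_{C'}$ with $C\ne C'$, then the two cells share a wall, and this wall is not closed. If it is crowded, the cells are connected in $F$. Otherwise the wall is itself an edge of $H$. Hence all nodes with $P_C\neq\emptyset$ are connected in $H$. Every other node has a wall in $F$, whose gate points were assigned to its neighbor across that wall. This proves (H1).

Let $\mathcal A$ be a component of the subgraph of flexible walls. An even number of edges of $\Pi$ leave $\bigcup_{C\in\mathcal A}P_C$. By the previous paragraph, all of them pass through thin walls. By Lemma~\ref{lemma:thin}, the number of thin walls with exactly one cell in $\mathcal A$ is even. A thin wall with both cells in $\mathcal A$ is counted at two nodes, and (H2) follows.
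\end{proof}

\begin{lemma}\label{lemma:split}
The step of Stage~2.3 is well defined, keeps every remaining port within one piece, and preserves (I1)--(I3).
\end{lemma}

\begin{proof}
Every piece created by a cut has a terminal, so in Case~3 the piece $Q$ has not been cut before. The wall $w$ of $T$ is not closed, so $Q$ contains a point with $x_w\in[-2,-1]$. Thus $z$ exists. In all cases $z$ is to the left of $v$, so $\ell$ is not vertical.

Suppose that $\ell$ contains a point $y\in\conv(T')$, where $T'$ is a port of $Q$ that is not being opened. By (I2), the points $v,z,y$ are distinct, and one of them lies between the other two.
\begin{itemize}
\item It is not $y$, since a line separates $T'$ from the rest of $Q$.
\item It is not $v$, since $z$ and $y$ are both to the left of $v$.
\item It is not $z$. In Case~1, $z$ is a vertex of $\conv(Q)$. In Case~2, the argument for $v$ applies to $z$. In Case~3, there is no port $T'$.
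\end{itemize}
So every remaining port lies on one side of $\ell$.

The new pieces are subsets of $Q$. Hence (I2) persists, and old terminals remain hull vertices. A terminal created by opening a port is the extreme point of its piece in the horizontal coordinate of that port. In Case~3, $z$ lies on a supporting line of both pieces. In Case~1, each new piece has an odd number of old terminals and one new terminal. In Cases~2 and~3, each has exactly two terminals. This proves (I1).

Splitting a node, and possibly joining its two halves, preserves every edge cut. Delete the two connectors at $T$, which form a cut. All degrees were even before the deletion, so $Q^+$ and $Q^-$ are now the only nodes of odd degree on their side of the cut. They therefore lie in the same component. Thus the split has not disconnected the multigraph, and (I3) holds.
\end{proof}

After Stage~2.3, call a segment \emph{permitted} if it is an edge of a connector or joins two points of one piece.

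\begin{lemma}\label{lemma:planar}
If two permitted segments cross, then their four ends lie in one piece.
\end{lemma}

\begin{proof}
By general position, segments lying in opposite closed half-planes do not cross. Two different pieces of one cell are separated in this way by a line of Stage~2.3. Pieces of adjacent cells are separated by the line of their wall $w$ if $w$ is crowded. They are separated by the line $x_w=\xi_w$ if $w$ is clear and is not a doubled thick wall. Pieces of non-adjacent cells are far apart.

Only the connectors of doubled thick walls have edges. By Lemma~\ref{lemma:band}(a), these edges avoid the connectors of other walls and the hulls of the pieces of all non-incident cells. The connectors of one wall $w$ are parts of the simple polygon $M_w$.

It remains to compare, for a doubled thick wall $w$, the segments in the pieces of its left cell $C$, those in the pieces of its right cell $C'$, and the edges of $M_w$. Write $v=v_w$ and $x=x_w$. By (I2), the only point of a piece of $C$ to the right of $v$ is the anchor $b$. Say that $b$ is on the upper chain.

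Consider a segment $by$ in the piece of $b$. Both ends are on or above the line through $v$ that was used to open the port, and $y$ is to the left of $v$. So the segment meets the vertical line through $v$ strictly above $v$. Between $x(v)$ and $x(b)$ it therefore runs strictly above the edge $vb$, and hence above $M_w$.

The same holds, with the appropriate reflections, for an anchor on the lower chain and for the anchor $b'$ of $C'$. In particular, none of these segments crosses $M_w$. If $b$ and $b'$ are on different chains, then their segments pass on opposite sides of $M_w$ throughout their common $x$-range. If they are on the same chain, then $x(b)\le x(b')$, and a vertical line separates the pieces of $C$ from those of $C'$.
\end{proof}

\begin{lemma}\label{lemma:bottleneck}
Stage~2.4 stops after $O(n^3)$ flips, with a planar tour of bottleneck at most $3L$.
\end{lemma}

\begin{proof}
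The initial tour consists of permitted segments. By Lemma~\ref{lemma:planar}, every flip takes place within one piece, so all edges remain permitted. Both ends of a permitted segment belong to one set $N_C$, so its length is less than $3L$.

The bound on the number of flips is due to van Leeuwen and Schoone~\cite{Leeuwen81}, and we recall their argument. For each of the $O(n^2)$ partitions of $P$ by a line, fix one such line. The tour has $O(n^3)$ intersections with these lines. A flip replaces the diagonals of a convex quadrilateral by two opposite sides. No line gains intersections, and a line separating the two new edges loses two.
\end{proof}

The construction involves $O(n)$ cells, with a constant number of candidates per corner and at most six ports per cell. Every step therefore takes polynomial time. Lemmas~\ref{lemma:accept} and~\ref{lemma:bottleneck} now give our main result.

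\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Given $n\ge3$ points in general position in the plane, one can compute in polynomial time a planar tour whose bottleneck is at most $c$ times the smallest bottleneck of any planar tour.
\end{theorem}

The proof also shows that locally convex position is the only reason for a large gap between planar tours and spanning trees.

\begin{corollary}
Suppose that $P$ has a spanning tree of bottleneck at most $\lambda$, and that for no $p\in P$ are the points within distance $4\lambda$ of $p$ in convex position. Then $P$ has a planar tour of bottleneck at most $c\lambda$.
\end{corollary}

\begin{proof}
Scale so that $\lambda=1$. A thin wall $w$ has a point $p\in S_w$ with $x_w(p)\in[4,5]$. All points within distance $4$ of $p$ lie in $S_w$, so they are in convex position. Hence no wall is thin, and (H2) holds. Condition (H1) follows as in Lemma~\ref{lemma:accept}, with the tree in place of $\Pi$.
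\end{proof}

\begin{theorem}
Theorem~\ref{thm:main} also holds with planar spanning paths in place of planar tours.
\end{theorem}

\begin{proof}
We try all pairs $s,t$ as the ends of an optimal path. For every clear wall $w$, we subtract $0$, $20$ or $40$ from $x_w$, so that neither $s$ nor $t$ is a point of $B_w$ with $x_w\in[-2,11]$. This preserves~\eqref{eq:sep}. The proof of Lemma~\ref{lemma:thin} applies to the optimal path, because all points of $S_w$ have degree $2$ on it.

Add to $H$ a virtual edge, possibly a loop, between the cells to which $s$ and $t$ are assigned. In Stage~2.1 we treat it as a thin wall. Closing the optimal path by the pair $st$ shows that Lemma~\ref{lemma:accept} still holds.

The ends of the virtual edge belong to pieces but have no location. They count as terminals for parity only. In Stage~2.3 we give the virtual ends of $Q$ to $Q^+$ before placing $z$. In Case~1, the placement of $z$ restores even degrees. In Cases~2 and~3, $Q$ has no real terminal, so it has zero or two virtual ends, and the degrees remain even. Thus Lemmas~\ref{lemma:split} and~\ref{lemma:planar} hold as before.

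In Stage~2.4 we delete the virtual edge from the Euler tour. The resulting trail gives a spanning path of permitted segments, where the non-terminal points of the first and last pieces may be placed at the ends of the path. Flips preserve spanning paths, and the proof of Lemma~\ref{lemma:bottleneck} is unchanged.
\end{proof}

\end{document}
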